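\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The largest semiregular subsets of $\SL(2,p)$]{The largest semiregular subsets of $\SL(2,p)$ have size $p^2-p+2$ for large $p$}
\author{Claude}
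\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg and Mattheus showed that, for primes $p\ge13$, a set of matrices in $\mathrm{SL}(2,p)$ no two of which agree on a nonzero vector has at most $p^2-2$ elements. For all sufficiently large $p$, we show that the exact maximum is $p^2-p+2$, and we determine the extremal sets. More generally, a partial ovoid of $Q(4,p)$ with more than $p^2-Cp$ points, $C$ a fixed integer, has all but at most $2C$ of them on an elliptic quadric.
\end{abstract}

\maketitle

\section{Introduction}

Call a set $S$ of permutations of a finite set $\Omega$ \emph{semiregular} if, given $\alpha,\beta\in\Omega$, at most one element of $S$ maps $\alpha$ to $\beta$. Then $|S|\le|\Omega|$, and equality means that $S$ is sharply transitive. We ask how large a semiregular subset of $\SL(2,p)$, acting on $\F_p^2\setminus\{0\}$, can be when $p$ is prime.

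For $p\le11$ the trivial bound $p^2-1$ is attained by subgroups. Bamberg and Mattheus \cite{BM} recently proved that it is not attained for $p\ge13$, so that $|S|\le p^2-2$. Sharply transitive subsets over non-prime fields of odd order had been excluded by De Beule and G\'acs \cite{DG}; see also \cite{DB}.

These results belong equally to the theory of the parabolic quadric $Q(4,q)$. A \emph{partial ovoid} is a set of points meeting every line of the quadric at most once. It has at most $q^2+1$ points, with equality for an \emph{ovoid}. The semiregular subsets of $\SL(2,p)$ are the partial ovoids of the quadric $\det X=w^2$ that avoid the hyperplane $w=0$ (cf.\ \cite{CDS}). Ball, Govaerts and Storme \cite{BGS} proved that every ovoid of $Q(4,p)$ is an elliptic quadric. With \cite{BM}, it follows for $p\ge13$ that a partial ovoid with at least $p^2-1$ points lies in an elliptic quadric. In the other direction, for odd $q$ one may remove $s$ suitable conics from an elliptic quadric and add $2s$ new points, obtaining a maximal partial ovoid of size $q^2-sq+3s-1$ whenever $1\le s<(q+1)/2$; see Kantor \cite[\S9]{Kantor}. Our main theorem shows that the case $s=1$ is extremal.

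\begin{Theorem}\label{main}
Let $p$ be a sufficiently large prime. A semiregular subset of $\SL(2,p)$ has at most $p^2-p+2$ elements. The semiregular subsets of this size are exactly the sets
\[
g\bigl(\{I,-I\}\cup\{x\in\SL(2,p):\tr x=t\}\bigr),
\]
where $g\in\SL(2,p)$ and $t^2-4$ is a nonsquare in $\F_p$.
\end{Theorem}

We deduce this from a stability version of the theorem of Ball, Govaerts and Storme.

\begin{Theorem}\label{stability}
Let $C$ be a positive integer and let the prime $p$ be sufficiently large in terms of $C$. If $\cO$ is a partial ovoid of $Q(4,p)$ with $|\cO|>p^2-Cp$, then some elliptic quadric $E\subseteq Q(4,p)$ contains all but at most $2C$ points of $\cO$. If $|\cO|\ge p^2-p+2$, then either $\cO\subseteq E$, or $\cO$ is obtained from $E$ by replacing a conic with the two points collinear with all of its points.
\end{Theorem}

Kantor's examples show that $2C$ is best possible. In particular, the second largest maximal partial ovoids of $Q(4,p)$ have $p^2-p+2$ points when $p$ is large. We do not compute how large $p$ must be.

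\subsection*{Method and sources of the ideas}
We view $\cO$ as a partial spread of $\PG(3,p)$. Section~\ref{sec:holes} shows that, off a surface of bounded degree, the uncovered points form a signed sum of $O(p)$ lines, and Section~\ref{sec:remove} disposes of the non-isotropic ones. This forces almost all of $\cO$ onto a surface of bounded degree (Section~\ref{sec:surface}), which we identify in Section~\ref{sec:proof}.

Power sums modulo $p$ were used on this problem in \cite{DB} and \cite[Lemma 3.2]{BM}, and Lemma~\ref{relation} continues that idea. Lemma~\ref{isolation} uses the Frobenius roots and the degree bound of Blickle, Musta\c{t}\u{a} and Smith \cite{BMS}. Lemma~\ref{curves} combines a Hilbert function estimate of the kind in \cite{CP} with the point count of St\"ohr and Voloch \cite{SV}. Lemmas~\ref{harmonic} and~\ref{kirchhoff} are modular analogues of the X-ray transform and of Kirchhoff's formula for the wave equation. Obtaining transpositions from simple tangents is standard (see \cite{Entin}).

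\section{Isolating subvarieties}

From now on $p$ is a large prime and $k$ is the algebraic closure of $\F_p$. Polynomials and varieties are over $k$, and $V(f)$ is the zero set of $f$. \emph{Rational} means defined over $\F_p$, and \emph{bounded} means bounded independently of $p$.

Let $\cX$ be a finite nonempty set of irreducible subvarieties of $\A^n$, and let $q$ be a power of $p$. Each polynomial has a unique expression $F=\sum_\alpha F_\alpha^q x^\alpha$ with $0\le\alpha_i<q$. It lies in the ideal generated by the $q$th powers of the elements of $I(X)$ if and only if every $F_\alpha$ lies in $I(X)$. Let $\supp_qF$ be the set of $X\in\cX$ for which this fails.

\begin{Definition}
Let $Y\subseteq\A^n$ be irreducible, let $\emptyset\ne\Sigma\subseteq\cX$, and let $d\ge0$ be an integer. The pair $(Y,\Sigma)$ is \emph{$d$-isolated} if there is a constant $c$ such that, for infinitely many $q$, some $F$ of degree at most $dq+c$ has $\supp_qF=\Sigma$ and $\supp_q(yF)=\emptyset$ for all $y\in I(Y)$.
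\end{Definition}

Taking $F=1$, we see that $(\A^n,\cX)$ is $0$-isolated.

\begin{Lemma}\label{isolation}
Let $(Y,\Sigma)$ be $d$-isolated.
\begin{enumerate}
\item[(i)] Every member of $\Sigma$ lies in $Y$. Some polynomial of degree at most $d$ vanishes on every member of $\cX\setminus\Sigma$ and on no member of $\Sigma$.
\item[(ii)] If $f$ vanishes on every member of $\Sigma$, then $(Y',\Sigma')$ is $(d+\deg f)$-isolated for some component $Y'$ of $Y\cap V(f)$ and some $\Sigma'\subseteq\Sigma$.
\end{enumerate}
The same holds for bidegrees with respect to a division of the variables into two groups.
\end{Lemma}

\begin{proof}
(i) For $y\in I(Y)$, all the polynomials $(y^qF)_\alpha=yF_\alpha$ vanish on each $X\in\Sigma$, so $y\in I(X)$. For the second claim take $q>c$ and a general linear combination of the $F_\alpha$.

(ii) As $\supp_q(f^qF)=\emptyset$, there is a largest $a<q$ with $\supp_q(f^aF)\ne\emptyset$. Every element of $I(Y)+(f)$ multiplies $f^aF$ into a polynomial with empty support. This ideal contains a product $P_1\cdots P_s$ of its minimal primes, repetitions allowed. Let $j\ge1$ be least such that all elements of $P_1\cdots P_jf^aF$ have empty support. Then some $h$ in a fixed finite generating set of $P_1\cdots P_{j-1}$ has $\Sigma'=\supp_q(hf^aF)\ne\emptyset$. Put $Y'=V(P_j)$. The degree of $h$ has a bound independent of $q$, and the same pair $(Y',\Sigma')$ occurs for infinitely many $q$.
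\end{proof}

\begin{Lemma}\label{curves}
Let $2\le m<p/5$, and let $Y\subseteq\A^3$ be an irreducible curve on which two coprime polynomials of degree at most $m$ vanish.
\begin{enumerate}
\item[(i)] There are $f_1,f_2\in I(Y)$ of degree at most $5m$ whose gradients are independent at a general point of $Y$.
\item[(ii)] If $Y$ is not a line, then some polynomial of degree at most $p/2+5m$ vanishes on $Y\cap\F_p^3$ but not on $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $D=\deg Y$, and let $h_J(\nu)$ be the dimension of the space of polynomials of degree at most $\nu$ modulo an ideal $J$. Suppose that $J$ is $I(Y)$-primary of length $l$ and contains the two given polynomials. A general plane section of its projective closure has length $lD$ and lies in a complete intersection of two curves of degree at most $m$. It therefore imposes independent conditions in each degree from $2m-2$ onwards. Summing over the degrees gives
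\begin{equation}\label{eq:hilbert}
h_J(\nu)\ge lD(\nu-2m).
\end{equation}
Also $h_{I(Y)}(\nu)\le D\nu+1$, as one sees on the normalisation of $Y$.

If (i) fails, some polynomial vector field $\partial$ maps the elements of $I(Y)$ of degree at most $5m$, but not all of $I(Y)$, into $I(Y)$. Then $J=\{f\in I(Y):\partial f\in I(Y)\}$ is primary of length $2$, and $6mD\le h_J(5m)=h_{I(Y)}(5m)\le5mD+1$. This is impossible.

For (ii), put $S_i=\sum_j(x_j^p-x_j)\partial_jf_i$, and suppose that $S_1,S_2\in I(Y)$. Let $x$ be the generic point of $Y$, let $s$ be a separating coordinate, and write $x'=dx/ds$. Then $x^p-x=(s^p-s)x'$, and differentiation gives $x''=0$. Differentiating $f_i(x)=0$ repeatedly shows that all derivatives of $f_i$ in the direction $x'$ vanish at $x$. Since $\deg f_i<p$, the tangent line at $x$ lies in $V(f_1,f_2)$, which coincides with $Y$ near $x$. So $Y$ is a line.

Otherwise some $S_i$ does not vanish on $Y$. At $a\in Y\cap\F_p^3$ we have $S_i\equiv-f_i$ modulo the square of the maximal ideal, so the intersection multiplicity there is at least $2$. B\'ezout's theorem gives $|Y\cap\F_p^3|\le D(p-1+5m)/2$. By \eqref{eq:hilbert}, this is less than $h_{I(Y)}((p-1)/2+5m)$.
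\end{proof}

\begin{Proposition}\label{sparse}
Fix $0<\eps<1$, and let $X\subseteq\F_p^3$ have $O(p^2)$ points. There is a polynomial $F\ne0$ of bounded degree such that every nonempty $X'\subseteq X\setminus V(F)$ has the following properties.
\begin{enumerate}
\item[(i)] There are $g,f_1,f_2$ of degree at most $\eps p$ such that $f_1,f_2$ vanish on $X'\setminus V(g)$ and have independent gradients at some point of this set.
\item[(ii)] There is a polynomial $g$ such that either $\deg g\le(1/2+\eps)p$ and $X'\setminus V(g)$ is one point, or $\deg g\le\eps p$ and $X'\setminus V(g)$ is a nonempty subset of a line.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $m=\lfloor\eps p/20\rfloor$. As long as some irreducible surface, of degree $e$ say, contains more than $em^2/4$ of the remaining points of $X$, remove those points. Let $F$ be the product of the equations of these surfaces. Its degree is at most $4|X|/m^2$.

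Take $\cX=X'$. Some nonzero polynomial of degree $O(p^{2/3})$ vanishes on $X'$. By Lemma~\ref{isolation} there is an $m$-isolated pair $(Y_1,\Sigma_1)$, with $Y_1$ a surface of degree $e\le m/4$. The polynomials of degree at most $m$ on $Y_1$ form a space of dimension at least $e(m-e)^2/2>em^2/4\ge|\Sigma_1|$. So one of them vanishes on $\Sigma_1$ but not on $Y_1$. This gives a $2m$-isolated pair $(Y,\Sigma)$, with $Y$ a curve as in Lemma~\ref{curves}.

Take $f_1,f_2$ from that lemma, and a $2\times2$ minor of their Jacobian that does not vanish on $Y$. If the minor is nonzero somewhere on $\Sigma$, then (i) holds. If not, a single point is $12m$-isolated, and (i) holds with linear $f_1,f_2$. If $Y$ is a line, then (ii) is immediate. Otherwise Lemma~\ref{curves}(ii) isolates a single point in degree at most $p/2+7m$.
\end{proof}

\section{Holes and harmonic polynomials}\label{sec:holes}

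Fix $C$ and a partial ovoid $\cO$ of size $p^2+1-\delta$, where $\delta\le Cp$. All implied constants now depend only on $C$. By the Klein correspondence, the points of $Q(4,p)$ are the totally isotropic lines of a symplectic $\PG(3,p)$, and the members of $\cO$ are pairwise skew. Let $H$ be the set of \emph{holes}, that is, points on no member of $\cO$. Then $|H|=\delta(p+1)\le2Cp^2$.

\begin{Proposition}\label{holes}
There are a form $G\ne0$ of bounded degree and integers $n_L$, indexed by the lines of $\PG(3,p)$, such that $\sum|n_L|\le4Cp$ and $\mathbf1_H\equiv\sum n_L\mathbf1_L\pmod p$ off $V(G)$.
\end{Proposition}

\begin{proof}
Since a plane may be included in $V(G)$, we can work in $\F_p^3$. Begin with the integer-valued function $c=\mathbf1_H$. Whenever $c$ is positive at $3p/4$ or more points of a line $L$, subtract $\mathbf1_L$; whenever it is negative at that many, add $\mathbf1_L$. Each step lowers $\sum|c|$ by at least $p/2$. So the process stops at some $c=\mathbf1_H-\sum n_L\mathbf1_L$ with $\sum|n_L|\le4Cp$. A polynomial $P$ of degree at most $p-2$ sums to zero over each line and over $\F_p^3$, and hence
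\begin{equation}\label{eq:holes}
\sum_xc(x)P(x)=0\quad\text{in }k.
\end{equation}

Apply Proposition~\ref{sparse} to the support $X$ of $c$ modulo $p$, with $\eps=1/(100C)$. It suffices to prove that $X'=X\setminus V(F)$ is empty. Suppose not, and take $g$ from part (ii). By \eqref{eq:holes}, $Fgc$ is not supported at a single point. So its support lies on a rational line $L$, and $e=\deg(Fg)\le2\eps p$. On $L$, the function $Fgc$ is orthogonal to all polynomials of degree at most $p-2-e$. It is therefore a nonzero polynomial of degree at most $e$.

Other lines meet $L$ at most once, so $\sum_{x\in L}|c(x)+n_L|\le5Cp$. Thus $c$ takes some value $\gamma$ with $|\gamma+n_L|\le10C$ at least $p/(42C)>e$ times on $L$. Hence $Fgc=\gamma Fg$ on $L$. It follows that $\gamma\ne0$, and that $c\equiv\gamma\pmod p$ at all but at most $e$ points of $L$. By the bound on $\sum|c+n_L|$, only $O(1)$ of these congruences fail to be equalities. So the process should not have stopped.
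\end{proof}

We are free to replace $G$ by a nonzero multiple. Put $\cN=\{L:n_L\ne0\}$ and $m_L=\mathbf1_{\cO}(L)+n_L\in\F_p$. Regarding lines as subspaces, we have
\begin{equation}\label{eq:cover}
G\sum_Lm_L\mathbf1_L=G\quad\text{on }\F_p^4.
\end{equation}
A line meets at most $p+1$ members of $\cO$, so some $L_\infty\in\cO$ meets only $O(1)$ lines of $\cN$. Multiplying $G$ by linear forms, we make it vanish on these lines and on $L_\infty$. Choose coordinates $(v,w)\in\F_p^2\times\F_p^2$ in which the symplectic form is $v\cdot w'-w\cdot v'$ and $L_\infty$ is $v=0$. Every line contributing to \eqref{eq:cover} is then $L_A=\{(v,Av)\}$ for a $2\times2$ matrix $A$. Write $m_A=m_{L_A}$ and $G_A(v)=G(v,Av)$, and call $A$ \emph{active} if $m_AG_A\ne0$.

We give the matrix $\left(\begin{smallmatrix}u_1&u_2+t\\u_2-t&u_3\end{smallmatrix}\right)$ the coordinates $(u,t)$, and identify $u$ with the symmetric matrix $(u,0)$. With $\partial_i=\partial/\partial u_i$, put
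\[
\rho(u)=u_2^2-u_1u_3,\qquad\Delta=\partial_2^2-4\partial_1\partial_3.
\]
The line $L_A$ is totally isotropic exactly when $A$ is symmetric. The corresponding points $x_u=(1,u,\rho(u))$ form an affine chart of the quadric $Q$, and its bilinear form may be scaled so that $x_u\cdot x_{u'}=\rho(u-u')$.

Let $\partial_{ij}$ denote differentiation with respect to a matrix entry. A polynomial $\varphi$ on matrices is \emph{harmonic} if $\partial_{11}\partial_{22}\varphi=\partial_{12}\partial_{21}\varphi$, or equivalently $\partial_t^2\varphi=\Delta\varphi$. Let $\cH$ consist of the polynomials
\[
\varphi_\Psi(A)=\sum_{v\in\F_p^2}\Psi(v,Av),
\]
where $\Psi(v,w)$ is a form of degree $2p-2$. The chain rule shows that they are harmonic.

\begin{Lemma}\label{harmonic}
\begin{enumerate}
\item[(i)] Every harmonic polynomial of degree at most $p-1$ lies in $\cH$.
\item[(ii)] If $\psi$ is a polynomial of degree at most $p-1$ in $u_1,u_2,u_3,\rho(u)$, then $\psi=\varphi(u,0)$ for some $\varphi\in\cH$ that is even in $t$.
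\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $\varphi_\Psi(A)$ is the coefficient of $(v_1v_2)^{p-1}$ in $\Psi(v,Av)$.

(i) A harmonic form of degree $n<p$ is determined by its terms of degree $0$ and $1$ in $t$, so these forms span at most $(n+1)^2$ dimensions. As a polynomial in $\lambda,\mu\in k^2$, the power $(\lambda^TA\mu)^n$ has $(n+1)^2$ coefficients. They are nonzero and involve disjoint sets of monomials. Taking $\Psi=v_1^{p-1-i}v_2^{p-1-n+i}(\lambda\cdot w)^n$ shows that they lie in $\cH$.

(ii) For $u'\in k^3$, take $\Psi=((w-u'v)_1(w-u'v)_2)^{p-1}$. As $\binom{p-1}{i}=(-1)^i$ in $k$, we get $\varphi_\Psi(A)=\det(A-u')^{p-1}$. This is even in $t$ and restricts to $(x_u\cdot x_{u'})^{p-1}$. So we must show that the span $W$ of the forms $(x\cdot x_{u'})^{p-1}$ maps onto the forms of degree $p-1$ modulo $Q(x)=x\cdot x$. The two spaces have the same dimension, because the apolarity pairing is perfect in degree $p-1$. The Laplacian of $Q$ annihilates $W$. It sends a form $Q^jP$ of degree $p-1$, with $j\ge1$ and $Q\nmid P$, to $2j(1-2j)Q^{j-1}P\not\equiv0$ modulo $Q^j$. Hence the map is injective.
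\end{proof}

\begin{Lemma}\label{relation}
Let $\theta\in k^2$ and $\xi_j=\theta_1\partial_{1j}+\theta_2\partial_{2j}$. For all $\varphi\in\cH$,
\[
\sum_{A\text{ active}}m_A\bigl(G_A(\xi_1,\xi_2)\varphi\bigr)(A)=0.
\]
\end{Lemma}

\begin{proof}
Let $\varphi=\varphi_\Psi$ and $d=\deg G$. The form $G\cdot(\theta\cdot\partial_w)^d\Psi$ has degree $2p-2$, so it sums to zero over $\F_p^4$. Its sum over $L_A$ is $(G_A(\xi)\varphi)(A)$. Now use \eqref{eq:cover}.
\end{proof}

\section{Removing the non-isotropic lines}\label{sec:remove}

The aim of this section is Proposition~\ref{symmetric}. We prove it by constructing test functions for Lemma~\ref{relation} that detect just one nonsymmetric matrix. Throughout, $\xi=(\partial_{21},\partial_{22})$.

For $\psi\in k[u]$ of degree at most $p-2$, the polynomial
\[
K\psi=\sum_{2j+1<p}\frac{t^{2j+1}}{(2j+1)!}\Delta^j\psi
\]
is harmonic, and so lies in $\cH$. For $A=(a,t)$ with $t\ne0$, let $K_A^{(j)}(\psi)$ be the value of $(\frac1{2t}\partial_t)^jK\psi$ at $A$, and put $K_A=K_A^{(0)}$. Define
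\[
D_A=\det(u-A)=t^2-\rho(u-a),\qquad\eta_A=(u_2-A_{12},\,A_{11}-u_1)^T.
\]
Then $D_A$ is irreducible in $k[u]$, and
\begin{equation}\label{eq:eta}
\xi D_A=\eta_A,\qquad A\eta_A=u\eta_A+(0,D_A)^T.
\end{equation}

\begin{Lemma}\label{kirchhoff}
The following hold whenever the arguments have degree at most $p-2$.
\begin{enumerate}
\item[(i)] $K_A(D_A\psi)=0$ and $K_A^{(j)}(D_A^j\psi)=(-1)^jj!\,K_A(\psi)$.
\item[(ii)] $(P(\xi)K\psi)(A)=K_A^{(j)}(P(\eta_A)\psi)$ for each binary form $P$ of degree $j$.
\item[(iii)] If $D_A\nmid\psi$ and $2\deg\psi\le p-2$, then $K_A(\psi\psi')\ne0$ for some $\psi'$ with $\deg\psi'\le\deg\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a form $\psi$ of degree $n$ we have $\Delta(\rho\psi)=\rho\Delta\psi+(4n+6)\psi$ and $\Delta(\partial_i\rho\cdot\psi)=\partial_i\rho\cdot\Delta\psi+4\partial_i\psi$. By induction,
\begin{align*}
\Delta^{j+1}(\rho\psi)&=(2j+2)(2j+3)\Delta^j\psi&&(n=2j),\\
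\Delta^{j+1}(\partial_i\rho\cdot\psi)&=4(j+1)\Delta^j\partial_i\psi&&(n=2j+1).
\end{align*}
After translating $a$ to $0$, these give $K_A(D_A\psi)=0$ and $K_A(\partial_i\psi)=K_A^{(1)}(\partial_{a_i}D_A\cdot\psi)$. Apply $(\frac1{2t}\partial_t)^j$ to both. The first yields $K_A^{(j)}(D_A\psi)=-jK_A^{(j-1)}(\psi)$, which proves (i). The second yields
\[
\partial\bigl(K_A^{(j)}(\psi)\bigr)=K_A^{(j+1)}(\partial D_A\cdot\psi)
\]
for $\partial=\partial_{a_i}$, and this holds for $\partial=\partial_t$ by definition. Since $\xi D_A=\eta_A$ and $\xi_i\eta_A=0$, part (ii) follows.

For (iii), take $a=0$. By (i) we may reduce $\psi$ modulo $D_A$ until its leading form $\psi_n$ is not divisible by $\rho$. Choose $c$ with $\rho(c)=0$ and $\psi_n(c)\ne0$, and let $\ell=\partial_c\rho$ be the directional derivative. Then $[\Delta,\ell]=4\partial_c$ and $\partial_c\ell=0$. So $\Delta^j(\ell^n\psi)(0)$ is zero for $j\ne n$, and is $4^n(n!)^2\psi_n(c)$ for $j=n$. Take $\psi'=\ell^n$.
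\end{proof}

Put $b=\lfloor p/100\rfloor$, choose a bounded $n_0\ge1$ with $n_0b\ge24|\cN|$, and put $n_2=2n_0+2$. If a surface of degree at most $n_0$ contains more than $b$ lines of $\cN$ on which $G$ does not vanish, multiply $G$ by its equation. After boundedly many steps no such surface remains. Let $T$ be the set of nonsymmetric matrices that are still active.

For $(u,\beta)\in\A^4$, put
\begin{equation}\label{eq:ray}
y=(u_1+\beta u_2,\,u_2+\beta u_3),\qquad\nabla=\beta^2\partial_1-\beta\partial_2+\partial_3.
\end{equation}
Then $(\beta,y_1,y_2,u_3)$ is another coordinate system on $\A^4$, in which $\nabla=\partial/\partial u_3$.

\begin{Lemma}\label{one}
For each nonempty $T_1\subseteq T$ there is a polynomial $\tau(u;v)$, of degree at most $3b$ in $u$ and homogeneous of degree $n_2$ in $v$, such that $D_A\nmid\tau(u;\eta_A)$ for exactly one $A\in T_1$.
\end{Lemma}

\begin{proof}
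Let $\Lambda_A\subseteq\A^4$ be given by $(u-A)(1,\beta)^T=0$. These are distinct irreducible surfaces. The projection $\Lambda_A\to V(D_A)$ is birational, with inverse given by $(1:\beta)=\eta_A$. It therefore suffices to find, and then homogenise, a polynomial in $(u,\beta)$ of bidegree at most $(3b,n_2)$ that vanishes on all but exactly one member of $\cX=\{\Lambda_A:A\in T_1\}$.

The polynomials of degree at most $n$ modulo $D_A$ form a space of dimension $(n+1)^2$. So each $\Lambda_A$ imposes at most $(b+n_0+1)^2\le4b^2$ conditions in bidegree $(b,n_0)$, where there are more than $n_0b^3/6$ coefficients. Hence some nonzero polynomial of this bidegree vanishes on all of $\cX$. Lemma~\ref{isolation} gives an irreducible factor $\tau_1$ and a $(b,n_0)$-isolated pair $(V(\tau_1),\Sigma)$.

As $\nabla$ is tangent to each $\Lambda_A$, the polynomial $\nabla\tau_1$ vanishes on the members of $\Sigma$. If it is nonzero, it is prime to $\tau_1$, having smaller degree in $u$. We then get a $(2b,n_2)$-isolated pair $(Y,\Sigma')$ with $Y$ an irreducible surface. So $|\Sigma'|=1$, as required.

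If $\nabla\tau_1=0$, then $\tau_1=P(\beta,y)$ because $b<p$, and $\deg P=\deg_\beta\tau_1\le n_0$. The lines $L_A$ with $\Lambda_A\in\Sigma$ lie on the surface $P=0$, so $|\Sigma|\le b$. Fix $\Lambda_A\in\Sigma$, and multiply the polynomial of Lemma~\ref{isolation}(i) by one factor for each other $\Lambda_{A'}\in\Sigma$. If $A'\ne A^T$, use $D_{A'}$, which is prime to $D_A$. If $A'=A^T$, use one of the two equations of $\Lambda_{A'}$ that does not hold on $\Lambda_A$.
\end{proof}

\begin{Proposition}\label{symmetric}
After $G$ is replaced by a suitable multiple of bounded degree, every active matrix is symmetric.
\end{Proposition}

\begin{proof}
Let $d=\deg G$. Choose a bounded $n_1\ge1$ such that $n_1^2b\ge48|\cN|N$, where $N=d+n_1+n_2$. Consider the polynomials $\sigma(u;v,z)$ of degree at most $b$ in $u$ that are homogeneous of degree $n_1$ in $(v_1,v_2,z)$, and put $\sigma_A=\sigma(u;\eta_A,D_A)$. There are more than $n_1^2b^3/12$ coefficients, and $D_A^N\mid\sigma_A$ amounts to at most $4Nb^2$ linear conditions. So some $\sigma\ne0$ has $D_A^N\mid\sigma_A$ for all $A\in T$. We claim that all these $\sigma_A$ are zero.

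Suppose not. Replacing $\sigma$ by $(\partial_3-v_2\partial_z)\sigma$ replaces each $\sigma_A$ by $\partial_3\sigma_A$. When $\sigma_A\ne0$, this lowers its order along $D_A$ by exactly one, since that order is positive and less than $p$. We may thus assume that the least order is exactly $N$. Let $T_1$ be the set where it is attained, and let $\tau$ and the exceptional matrix $A_0\in T_1$ be given by Lemma~\ref{one}.

There is a polynomial $f$ of degree $O(p^{2/3})$, prime to $D_{A_0}$, that vanishes at all symmetric active matrices. Indeed, take any nonzero polynomial of such a degree through them, and remove its factors $D_{A_0}$. The matrices lost correspond to lines meeting $L_{A_0}$, so there are $O(p)$ of them. They can be restored by a factor of degree $O(p^{1/2})$ prime to $D_{A_0}$.

Let $M(v,w)$ be a monomial of degree $n_1+n_2$, and let $\deg\psi\le p/2$. Apply Lemma~\ref{relation}, with $GM$ in place of $G$, to $K(f^N\psi)$. This polynomial vanishes to order at least $N+1$ at each symmetric active matrix. Hence Lemma~\ref{kirchhoff}(ii) gives
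\[
\sum_{A\in T}m_AK_A^{(N)}\bigl(G_A(\eta_A)M(\eta_A,A\eta_A)f^N\psi\bigr)=0.
\]
Substitute $z=w_2-(uv)_2$ in $\sigma\tau$ and expand in such monomials. By \eqref{eq:eta}, we obtain
\[
\sum_{A\in T}m_AK_A^{(N)}\bigl(G_A(\eta_A)\,\sigma_A\,\tau(u;\eta_A)f^N\psi\bigr)=0\qquad(\deg\psi\le p/4).
\]
For $A\ne A_0$ the argument is divisible by $D_A^{N+1}$, so the term vanishes by Lemma~\ref{kirchhoff}(i). The remaining term is a nonzero multiple of $K_{A_0}(W\psi)$, where $D_{A_0}\nmid W$ and $\deg W\le p/10$. This contradicts Lemma~\ref{kirchhoff}(iii), and proves the claim.

Over the field $k(u)$, the point $\omega_A=(\eta_A,A\eta_A)$ is a generic point of $L_A$. It lies in the plane $w_1=(uv)_1$, on which $v_1,v_2,z$ are coordinates. By the claim, the distinct points $\omega_A$, $A\in T$, lie on the plane curve $\sigma=0$. Consider an absolutely irreducible component, of degree $e$. Choose $7e^2$ of the $\omega_A$ on it, or all of them if there are fewer. Since $\binom{7e+2}{3}>49e^3$, some nonzero form over $k$ of degree $7e-1$ vanishes on the corresponding lines. By B\'ezout's theorem it vanishes at every $\omega_A$ on the component, and hence on each such $L_A$. Multiplying $G$ by one form for each component completes the proof.
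\end{proof}

\section{A surface of bounded degree}\label{sec:surface}

\begin{Proposition}\label{surface}
All but $O(p)$ points of $\cO$ lie on a surface of bounded degree in $Q$.
\end{Proposition}

\begin{proof}
Take $G$ as in Proposition~\ref{symmetric}, of degree $d$, and put $\eps=1/(100(d+1))$. Let $X\subseteq\F_p^3$ represent $\cO\setminus\{L_\infty\}$, take $F$ from Proposition~\ref{sparse}, and put $X_1=X\setminus V(F)$. Let $X_0$ consist of the symmetric $A$ with $L_A\in\cN$ and the $A\in X$ with $G_A=0$. As $V(G)$ has $O(p^2)$ rational points, $|X_0|=O(p)$. Suppose, for a contradiction, that $|X_1|>r^3|X_0|$, where $r=3/\eps$.

The exponents of the standard monomials of $I(X_1)$ form a downward closed subset of $[0,p-1]^3$ of size $|X_1|$. Applying $\alpha\mapsto\lfloor\alpha/r\rfloor$ shows that more than $|X_0|$ of these monomials have degree at most $\eps p$. So some $g_0$ of degree at most $\eps p$ vanishes on $X_0$ but not on $X_1$. Apply Proposition~\ref{sparse}(i) to $X_1\setminus V(g_0)$, and put $h=Fg_0g$ and $\Sigma=X\setminus V(h)$. Then $h$ vanishes at every active matrix outside $\Sigma$, while $m_A=1$ and $G_A\ne0$ on $\Sigma$. The polynomials $f_1,f_2$ vanish on $\Sigma$ and have independent gradients at some $A_0\in\Sigma$.

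Let $f$ be a linear combination of $f_1$ and $f_2$. Linear forms in $u$ correspond to binary quadratic forms, so the differential of $f$ at $A$ can be written as $u\mapsto\lambda_A^Tu\mu_A$. Let $P$ have degree at most $9p/10$ in $u_1,u_2,u_3,\rho$, and let $\varphi\in\cH$ be an even extension of $\psi=h^{d+1}f^dP$, as in Lemma~\ref{harmonic}(ii). Being harmonic, $\varphi$ agrees with $\sum_{2j\le d}t^{2j}\Delta^j\psi/(2j)!$ modulo $t^{d+1}$. So it vanishes to order $d+1$ at the zeros of $h$. At $A\in\Sigma$, the part of $\varphi(A+B)$ of degree $d$ in $B$ is
\[
\tfrac12h(A)^{d+1}P(A)\bigl((\lambda_A^TB\mu_A)^d+(\mu_A^TB\lambda_A)^d\bigr),
\]
because this form is even, harmonic and correct for symmetric $B$. Lemma~\ref{relation} now gives
\begin{equation}\label{eq:weights}
\sum_{A\in\Sigma}c(A)P(A)=0,\qquad c(A)=h(A)^{d+1}\bigl((\theta\cdot\lambda_A)^dG_A(\mu_A)+(\theta\cdot\mu_A)^dG_A(\lambda_A)\bigr).
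\end{equation}
In a pencil of binary quadratics, only finitely many members are squares or have both factors in a given finite set. We can therefore choose $f$, and order the factors, so that $\lambda_{A_0},\mu_{A_0}$ are independent and $G_{A_0}(\mu_{A_0})\ne0$. Taking $\theta\ne0$ with $\theta\cdot\mu_{A_0}=0$ gives $c(A_0)\ne0$.

Apply Proposition~\ref{sparse}(ii) to the support of $c$, obtaining $g'$. By \eqref{eq:weights}, $g'c$ is not supported at a single point. So $\deg g'\le\eps p$, and the support of $g'c$ spans a rational affine line. Distinct $u,u'\in X$ have $\rho(u-u')\ne0$, so $\rho$ has degree exactly $2$ on this line. Every function on its $p$ points is therefore a polynomial of degree at most $(p-1)/2$ in $u_1,u_2,u_3,\rho$. Taking $P$ to be $g'$ times the indicator of one point of the support contradicts \eqref{eq:weights}.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{stability}}\label{sec:proof}

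In this section a \emph{line} is a line of $Q$. Fixing $(\beta,y)$ in \eqref{eq:ray} gives such a line, parametrised by $s=u_3$. We use the Lang--Weil estimates \cite{LW}. We also use the fact that exceptional loci constructed from varieties of bounded degree have bounded degree, uniformly in $p$ (see \cite[\S4]{Entin}).

\begin{Lemma}\label{ruled}
An irreducible surface $Z\subseteq Q$ of bounded degree that is covered by lines is a hyperplane section or contains $O(p)$ points of $\cO$.
\end{Lemma}

\begin{proof}
A smooth point is on at most two lines of $Z$, so these lines form a one-dimensional family. Suppose that a general point is on two. Then there are irreducible one-dimensional families $\mathcal F,\mathcal F'$ such that the intersecting pairs are dense in $\mathcal F\times\mathcal F'$. So every member of $\mathcal F'$ meets two fixed members of $\mathcal F$. If these are skew, $Z$ lies in their span. If they meet at $x$, then $Z\subseteq x^\perp$, since $Q$ has no triangles.

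Otherwise, each point off a curve of bounded degree is on exactly one line of $Z$, which is rational if the point is. Each rational line so obtained has $p-O(1)$ such points, out of $O(p^2)$ in all. So there are $O(p)$ of these lines, and each meets $\cO$ at most once.
\end{proof}

\begin{Lemma}\label{tangent}
Let $Z\subseteq Q$ be a reduced surface of bounded degree, and let $Z_1$ be a component not covered by lines.
\begin{enumerate}
\item[(i)] The form $\rho$ is nondegenerate on the tangent plane at a general point of $Z_1$.
\item[(ii)] The Galois group over $k(\beta,y)$ of the points of $Z$ on the generic line contains a transposition of two points of $Z_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) says that there are two distinct tangent lines, so both claims are independent of the chart. Let $u$ be the generic point of $Z_1$ and let $\ell$ be a line tangent to $Z_1$ at $u$. Then $\ell\not\subseteq Z$. Choose the chart over $k$ so that $\ell$ has finite coordinates $(\beta,y)$ and all points of $\ell\cap Z$ are affine. Let $F=0$ be the reduced equation of $Z$, with partial derivatives $F_i$.

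The coordinates of $\ell$ have transcendence degree $2$, as otherwise its specialisations would sweep out $Z_1$. Let $\kappa$ be the field generated by them and the points of $\ell\cap Z$. Since the degrees involved are less than $p$, it is separable over both $k(\beta,y)$ and $k(u)$. So $d\beta,dy_1,dy_2$ span the two-dimensional space $\Omega_{\kappa/k}$. Put $\alpha=dy_1+\beta\,dy_2-y_2\,d\beta$. If $\alpha$ were zero, then $d\beta,dy_2$ would be a basis, and yet $0=d\alpha=2\,d\beta\wedge dy_2$. Hence $\alpha\ne0$. For each $u'\in\ell\cap Z$,
\begin{equation}\label{eq:contact}
\alpha=du_1'+2\beta\,du_2'+\beta^2du_3',\qquad dy_2-u_3'\,d\beta=du_2'+\beta\,du_3'.
\end{equation}

At $u$ we have $\nabla F=\beta^2F_1-\beta F_2+F_3=0$. If also $2\beta F_1-F_2=0$, then $(F_1,F_2,F_3)$ is proportional to $(1,2\beta,\beta^2)$, and $dF=0$ gives $\alpha=0$. So $\beta$ is a simple root, which proves (i).

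Let $\partial$ be the derivation of $\kappa$ with $\partial u=(\beta^2,-\beta,1)$. Then $\partial y=(u_2,u_3)\partial\beta$, so $\partial\beta\ne0$. From $0=\partial(\nabla F)=\nabla^2F+(2\beta F_1-F_2)\partial\beta$ we get $\nabla^2F\ne0$. Thus $\ell$ meets $Z$ at $u$ with multiplicity exactly $2$.

Let $u'$ be any multiple point of $\ell\cap Z$. Then the two differentials in \eqref{eq:contact} are dependent. If $u'$ is smooth on $Z$, this follows from $dF=0$ and $\nabla F=0$. If it is singular, it follows because $u'$ has transcendence degree at most $1$. So $\alpha\wedge dy_2=u_3'\,\alpha\wedge d\beta$. As $\alpha,dy_2,d\beta$ span $\Omega_{\kappa/k}$, this determines $u_3'$, and hence $u'=u$.

Now localise the space of lines at $\ell$, obtaining a discrete valuation ring. Over its strict henselisation, the restriction of $F$ to the generic line splits into linear factors and one quadratic factor. The quadratic is irreducible because $Z\times\A^1$ is smooth at $(u,\beta)$. The inertia group therefore contains the required transposition.
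\end{proof}

From the surface of Proposition~\ref{surface}, discard the components that are not rational, the hyperbolic quadrics and cones, and the components covered by lines that are not hyperplane sections. Each of these contains $O(p)$ points of $\cO$. Let $Z_1,\dots,Z_r$ be the remaining components. Each is an elliptic quadric or is not covered by lines.

\begin{Lemma}\label{dense}
Some $Z_i$ is an elliptic quadric $E$ with $|\cO\cap E|\ge cp^2$, where $c>0$ depends only on $C$.
\end{Lemma}

\begin{proof}
Let $Z$ be the union of the $Z_i$ that are not elliptic quadrics. We may assume that $Z\ne\emptyset$. Let $\Gamma$ be the group in Lemma~\ref{tangent}(ii). Since $Z_i\times\A^1$ is irreducible, $\Gamma$ is transitive on the points belonging to each component. So every point is moved by a transposition in $\Gamma$. These transpositions generate a product of symmetric groups on blocks of size at least $2$, and the arithmetic Galois group permutes the blocks. Hence the Frobenius coset of $\Gamma$ contains an element without fixed points.

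The Chebotarev theorem \cite[Theorem 3]{Entin} states that a conjugacy class $\mathcal C$ in this coset is the Frobenius class of $(|\mathcal C|/|\Gamma|)p^3+O(p^{5/2})$ points $(\beta,y)\in\F_p^3$. Thus a positive proportion of the rational lines have no affine rational point on $Z$. All but $O(p^2)$ rational lines contain an affine point of $\cO$ on some $Z_i$. Since each point is on $p+1$ lines and $r$ is bounded, the lemma follows.
\end{proof}

\begin{Lemma}\label{few}
We have $|\cO\setminus E|=O(p^{3/2})$.
\end{Lemma}

\begin{proof}
Let $E=Q\cap e^\perp$ and $Z_i\ne E$. Let $B$ consist of the points of $\cO$ in $Z_i\setminus E$ that are affine and smooth on $Z_i$, with nondegenerate tangent plane. By Lemma~\ref{tangent}(i), whose conclusion also holds for elliptic quadrics, this omits only $O(p)$ points.

Each $x\in B$ defines a conic $x^\perp\cap E$, with $p+1$ rational points, none in $\cO$. The Gram determinant of $x,x',e$ is
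\[
\Theta(x,x')=(x\cdot x')\bigl(2(x\cdot e)(x'\cdot e)-(x\cdot x')(e\cdot e)\bigr).
\]
Let $\chi$ be the quadratic character. The conics of $x$ and $x'$ coincide for the at most two points $x'\in\langle x,e\rangle$. Otherwise they share $1\pm\chi(\Theta(x,x'))$ rational points, with a fixed sign. Let $\nu(z)$ count the $x\in B$ whose conic contains the rational point $z\in E$. As $\nu$ vanishes at $cp^2$ points or more, the Cauchy--Schwarz inequality gives
\[
(1+c)|B|^2\le\sum_z\nu(z)^2\le|B|^2+|U|+O(p|B|),\qquad U=\sum_{x,x'\in B}\chi(\Theta(x,x')).
\]
A second application gives
\[
U^2\le|B|\sum_{x',x''\in B}\ \sum_x\chi\bigl(\Theta(x,x')\Theta(x,x'')\bigr),
\]
where $x$ runs over the affine rational points of $Z_i$.

On $Z_i$, the lowest term of $\Theta(\cdot,x')$ at $x'$ is a nondegenerate binary quadratic form. In particular, $\Theta(x',x'')=0$ for only $O(p|B|)$ pairs. For every other pair, the lowest term at $x'$ shows that $\Theta(\cdot,x')\Theta(\cdot,x'')$ is not a square in $k(Z_i)$. The inner sum is then $O(p^{3/2})$, by Lang--Weil for the double cover. Hence $U^2=O(|B|^3p^{3/2}+|B|^2p^3)$. Combined with $c|B|^2\le|U|+O(p|B|)$, this gives $|B|=O(p^{3/2})$.
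\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $s=|\cO\setminus E|$, and let $n$ be the number of distinct conics $x^\perp\cap E$ with $x\in\cO\setminus E$. Then $s\le2n$. These conics lie in $E\setminus\cO$, which has $\delta+s=O(p^{3/2})$ rational points. Two of them share at most two points, so any $j$ of them cover at least $j(p+2-j)$ points. It follows that $n<p/2$ and
\[
n(p+2-n)\le\delta+s\le\delta+2n.
\]
Thus $n(p-n)\le\delta\le Cp$, which for large $p$ gives $n\le C$ and $s\le2C$. If $\delta\le p-1$ and $n\ge1$, then $n=1$ and equality holds in the displayed inequalities. So $s=2$, and $E\setminus\cO$ is the conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On the quadric $\det X=w^2$, the points $(x,1)$ and $(x',1)$ are collinear exactly when $\det(x-x')=0$. So a semiregular set $S$ is a partial ovoid avoiding $w=0$. Suppose that $|S|\ge p^2-p+2$, and apply Theorem~\ref{stability} with $C=1$. The ovoid $E$ meets the hyperbolic section $w=0$ in $p+1$ points, so $S\not\subseteq E$. Hence $|S|=p^2-p+2$, and the conic removed from $E$ is its section by $w=0$.

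After left multiplication, one of the two added points is $(I,1)$. The plane of the conic is then $w=\tr X=0$. So the other added point is $(-I,1)$, and $E$ has equation $\tr X=tw$ for some $t\in\F_p$. There are $p^2+p\chi(t^2-4)$ elements of trace $t$, so this section is elliptic exactly when $t^2-4$ is a nonsquare. Conversely, for such $t$ the section is an ovoid. Since $t\ne\pm2$, the points $(\pm I,1)$ are collinear with none of its points having $w=1$, nor with each other. So the stated sets are semiregular.
\end{proof}

\begin{Remark}
Theorem~\ref{main} fails for $p=5,7,11$ because of the sharply transitive subgroups. It is natural to expect it to hold for every prime $p\ge13$, and for larger odd prime powers, but neither statement is proved here. The argument needs $p$ to be large, and it repeatedly uses that the degrees involved are smaller than the characteristic.
\end{Remark}

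\end{document}
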